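\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\B}{{B^n}}
\newcommand{\sn}{{\mathbb S^{n-1}}}
\newcommand{\sln}{\operatorname{SL}(n)}
\newcommand{\gln}{\operatorname{GL}(n)}
\newcommand{\PP}{\Pi^{*,s}_p}
\newcommand{\W}{\dot W^{s,p}(\R^n)}
\newcommand{\Ea}{E_{\mathrm{aff}}}
\newcommand{\vol}[1]{\vert #1\vert}
\renewcommand{\d}{\,\mathrm{d}}

\title[Affine fractional $L^p$ Sobolev inequalities and fourth moments]{Affine fractional $L^p$ Sobolev inequalities\\ and fourth moments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A short proof is given of the sharp affine fractional $L^p$ Sobolev inequalities of Haddad and Ludwig, including their equality cases. Burchard's theorem on equality in the Riesz rearrangement inequality is replaced by a computation of fourth moments. No continuity properties of fractional polar projection bodies are needed.
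\end{abstract}

\maketitle

\section{Introduction}

Several sharp Sobolev inequalities remain true, with the same constant, when the Euclidean energy is replaced by a smaller, affine invariant one. For first order energies, this was discovered by Zhang \cite{Zhang} and Lutwak, Yang, and Zhang \cite{LYZ}. For fractional energies, it is due to Haddad and Ludwig \cite{HL1,HLp}.

Throughout, $0<s<1$ and $1<p<n/s$, and we put $q=np/(n-ps)$. Let $\sigma_{n,p,s}$ be the best constant in the fractional Sobolev inequality
\begin{equation}\label{eq_sob}
\Vert f\Vert_q^p\le \sigma_{n,p,s}\,E(f),\qquad E(f)=\int_{\R^n}\int_{\R^n}\frac{|f(x)-f(y)|^p}{|x-y|^{n+ps}}\d x\d y,
\end{equation}
on $W^{s,p}(\R^n)=\{f\in L^p(\R^n):E(f)<\infty\}$ (see \cite{Mazya}). The inequality extends to the larger space $\W=\{f\in L^q(\R^n):E(f)<\infty\}$, and a function in this space is called extremal if it gives equality in \eqref{eq_sob}.

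In \cite{HLp}, the $s$-fractional $L^p$ polar projection body $\PP f$ was defined through its gauge function,
\begin{equation}\label{eq_def}
\Vert\xi\Vert_{\PP f}^{ps}=\int_0^\infty t^{-ps-1}\int_{\R^n}|f(x+t\xi)-f(x)|^p\d x\d t,\qquad \xi\in\R^n.
\end{equation}
With $\vol{\cdot}$ denoting volume and $\omega_n$ the volume of the closed unit ball $\B$, the affine energy of $f$ is
\[
\Ea(f)=n\omega_n^{\frac{n+ps}n}\vol{\PP f}^{-\frac{ps}n}
=n\omega_n^{\frac{n+ps}n}\Big(\frac1n\int_\sn\Vert\xi\Vert_{\PP f}^{-n}\d\xi\Big)^{-\frac{ps}n},
\]
where $\Ea(0)=0$. Our purpose is to give a simpler proof of the following result, which is Theorem 1 of \cite{HLp}.\footnote{It is stated there for $W^{s,p}(\R^n)$. The factor $t^{ps-1}$ in the statement in the arXiv version is a misprint for $t^{-ps-1}$, which is the factor used in the rest of that paper.}

\begin{theorem}[Haddad and Ludwig]\label{thm_main}
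Every $f\in\W$, and in particular every $f\in W^{s,p}(\R^n)$, satisfies
\begin{equation}\label{eq_main}
\Vert f\Vert_q^p\le\sigma_{n,p,s}\,\Ea(f)\le\sigma_{n,p,s}\,E(f).
\end{equation}
The first inequality is an equality precisely for the functions $f=h\circ\phi$, where $h$ is extremal for \eqref{eq_sob} and $\phi\in\gln$. The second one is an equality for all radially symmetric $f$.
\end{theorem}

The original proof shows that $\PP f$ and its asymmetric variants are star bodies, symmetrizes the function and the body simultaneously by the Riesz rearrangement inequality, and settles equality with Burchard's theorem \cite{Burchard} on the equality cases of Riesz's inequality. That theorem is by far the deepest ingredient. It is also used for the affine Hardy--Littlewood--Sobolev inequalities \cite{HLS} and for the recent Orlicz extension by Li and Huang \cite{LiHuang}.

For the inequalities \eqref{eq_main}, we keep the idea of Haddad and Ludwig to symmetrize $f$ together with $\PP f$. The underlying layer cake method goes back to Almgren and Lieb \cite{AL} and Frank and Seiringer \cite{FS}. We carry it out in Sections~\ref{sec_body} and~\ref{sec_PS} for measurable gauge functions, so that no continuity estimates and no asymmetric bodies are required.

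The new part is the treatment of equality. It suffices to show that $\PP f$ is an ellipsoid: after a linear change of variables the two energies in \eqref{eq_main} then agree, so the function is extremal by definition. The shape and position of its level sets and its sign never have to be determined. To find the ellipsoid, we observe that the cross covariograms $g_{ij}$ of two super-level sets depend only on the gauge function of $\PP f$, and we take fourth moments in the identity
\[
g_{11}*g_{22}=g_{12}*g_{21}.
\]
This is done in Section \ref{sec_ell}. Apart from \eqref{eq_sob} and basic integration theory, the only result that we use without proof is the Riesz inequality itself, without any information on its equality cases.

Related characterizations of ellipsoids among convex bodies were obtained by Meyer, Reisner, and Schmuckenschl\"ager \cite{MRS} and by Magnanini and Marini \cite{MM} using curvature, and by Zhang and Qiu \cite{ZQ} using continuous Steiner symmetrization. We do not rely on them.

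\section{Preliminaries}

This section fixes notation and states the Riesz inequality. All sets and functions are taken to be Borel measurable, and functions that agree almost everywhere are identified.

\subsection{Function spaces}
By \eqref{eq_sob}, we have $W^{s,p}(\R^n)\subset\W$. If $f\in\W$ and $\varepsilon>0$, then $f_\varepsilon=\max\{|f|-\varepsilon,0\}$ lies in $L^p(\R^n)$ and $E(f_\varepsilon)\le E(f)$. Letting $\varepsilon\to0$, we see that \eqref{eq_sob} holds on $\W$ with the same constant. Both spaces are invariant under $\gln$.

\subsection{Symmetrization}
For a set $A\subset\R^n$ of finite measure, $A^\star$ denotes the open centered ball of volume $\vol A$. If all the sets $\{|f|>a\}$ with $a>0$ have finite measure, then $f^\star$ denotes the non-negative function with $\{f^\star>a\}=\{|f|>a\}^\star$ for $a>0$. It has the same $L^r$ norms as $f$.

The cross covariogram of two sets $A,C$ of finite measure is the bounded integrable function $g_{A,C}=1_A*1_{-C}$. For $k\ge0$, it satisfies
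\[
\int_{\R^n}k(z)\,g_{A,C}(z)\d z=\int_A\int_C k(x-y)\d y\d x.
\]
We need the following case of \cite[Theorem 3.7]{LiebLoss}.

\begin{theorem}[Riesz's rearrangement inequality]\label{thm_riesz}
If $A,C\subset\R^n$ have finite measure and $k\in L^1(\R^n)$ is non-negative, then
\[
\int_{\R^n}k(z)\,g_{A,C}(z)\d z\le\int_{\R^n}k^\star(z)\,g_{A^\star,C^\star}(z)\d z.
\]
\end{theorem}

\subsection{Star-shaped sets}
An even, positively one-homogeneous Borel function $\Vert\cdot\Vert_K:\R^n\to[0,\infty]$ that vanishes at $0$ is the gauge function of the origin-symmetric star-shaped set $K=\{z:\Vert z\Vert_K\le1\}$, whose radial function is $\rho_K=1/\Vert\cdot\Vert_K$. We call $K$ \emph{admissible} if $\rho_K$ is bounded and almost everywhere positive on $\sn$. In this case, $\vol K=\frac1n\int_\sn\rho_K(\xi)^n\d\xi$ is positive and finite, and $\phi K$ is admissible for $\phi\in\gln$.

Let $K$ be admissible, let $P:\R^n\to\R$ be continuous and positively homogeneous of degree $k\ge0$, and let $G:[0,\infty]\to\R$ be bounded and zero outside a bounded interval. The substitution $z=r\rho_K(\xi)\xi$ gives
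\begin{equation}\label{eq_polar}
\int_{\R^n}P(z)\,G(\Vert z\Vert_K)\d z=\int_\sn P(\xi)\rho_K(\xi)^{n+k}\d\xi\,\int_0^\infty G(r)\,r^{n+k-1}\d r.
\end{equation}

\subsection{Anisotropic fractional Sobolev norms}
Following Ludwig \cite{Ludwig}, we set
\[
E_K(f)=\int_{\R^n}\int_{\R^n}\frac{|f(x)-f(y)|^p}{\Vert x-y\Vert_K^{n+ps}}\d x\d y
\]
for admissible $K$, so that $E=E_\B$. As in \cite{HLp}, writing $x=y+t\xi$ with $t>0$ and $\xi\in\sn$ yields
\begin{equation}\label{eq_EK}
E_K(f)=\int_\sn\rho_K(\xi)^{n+ps}\,\Vert\xi\Vert_{\PP f}^{ps}\d\xi.
\end{equation}

\section{Fractional $L^p$ Polar Projection Bodies}\label{sec_body}

Only the most elementary properties of $\PP f$ from \cite{HLp} are needed, and we include their proofs.

\begin{proposition}\label{prop_body}
Let $f\in\W$ be non-zero.
\begin{enumerate}
\item[(a)] The set $\PP f$ is admissible, and its dilate $K$ of volume $\omega_n$ satisfies $E_K(f)=\Ea(f)$.
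\item[(b)] We have $\Ea(f)\le E(f)$, with equality if $\rho_{\PP f}$ is constant almost everywhere on $\sn$.
\item[(c)] For $\phi\in\gln$, we have $\PP(f\circ\phi)=|\det\phi|^{1/(ps)}\phi^{-1}\PP f$, and the quotient $\Ea(f)/\Vert f\Vert_q^p$ does not change when $f$ is replaced by $f\circ\phi$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) By Tonelli's theorem and changes of variables, the gauge function defined by \eqref{eq_def} is Borel, even and one-homogeneous. It is finite almost everywhere on $\sn$ by \eqref{eq_EK} with $K=\B$. Choose a ball $D$ with $\Vert f\Vert_{L^p(D)}>0$. As $f\in L^q(\R^n)$ and $q>p$, H\"older's inequality shows that $\Vert f(\cdot+z)\Vert_{L^p(D)}\to0$ as $|z|\to\infty$. Hence there are $c,r>0$ such that $\Vert f(\cdot+z)-f\Vert_p^p\ge c$ for $|z|\ge r$. Thus \eqref{eq_def} is at least $c\,r^{-ps}/(ps)$ on $\sn$, and $\PP f$ is admissible. For $K=\lambda\,\PP f$ with $\lambda^n=\omega_n/\vol{\PP f}$, formula \eqref{eq_EK} gives $E_K(f)=\lambda^{n+ps}\,n\vol{\PP f}=\Ea(f)$.

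(b) By \eqref{eq_EK} and Jensen's inequality,
\[
\frac{E(f)}{n\omega_n}=\frac1{n\omega_n}\int_\sn\big(\rho_{\PP f}(\xi)^n\big)^{-\frac{ps}n}\d\xi
\ge\Big(\frac{\vol{\PP f}}{\omega_n}\Big)^{-\frac{ps}n}=\frac{\Ea(f)}{n\omega_n},
\]
with equality when the integrand is constant almost everywhere.

(c) A change of variables in \eqref{eq_def} gives $\Vert\xi\Vert_{\PP(f\circ\phi)}^{ps}=|\det\phi|^{-1}\Vert\phi\xi\Vert_{\PP f}^{ps}$, which is the first claim. So $\Ea(f)$ and $\Vert f\Vert_q^p$ are both multiplied by $|\det\phi|^{-(n-ps)/n}$.
\end{proof}

\section{Anisotropic Fractional P\'olya--Szeg\H o Inequalities}\label{sec_PS}

For star bodies, the following inequality is contained in \cite{HLp}.

\begin{lemma}\label{lem_PS}
Let $K$ be admissible with $\vol K=\omega_n$, let $f\in L^q(\R^n)$, and write $A_a=\{|f|>a\}$. Then $E_K(f)\ge E(f^\star)$. If $E_K(f)=E(f^\star)<\infty$, then
\begin{equation}\label{eq_levels}
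\int_{tK}g_{A_b,A_a}(z)\d z=\int_{t\B}g_{A_b^\star,A_a^\star}(z)\d z\qquad\text{for all }a,b,t>0.
\end{equation}
\end{lemma}

\begin{proof}
Since $p>1$, we have for $u\ge v\ge0$ and $z\in\R^n$,
\begin{align*}
(u-v)^p&=p(p-1)\iint_{\{v\le a<b<u\}}(b-a)^{p-2}\d a\d b,\\
\Vert z\Vert_K^{-n-ps}&=(n+ps)\int_0^\infty 1_{tK}(z)\,t^{-n-ps-1}\d t.
\end{align*}
Let $\nu$ be the measure on $\Omega=\{(a,b,t):0<a<b,\ t>0\}$ with the positive density $2p(p-1)(n+ps)(b-a)^{p-2}t^{-n-ps-1}$. As $K=-K$, the energy $E_K(|f|)$ is twice the contribution of the pairs with $|f(x)|>|f(y)|$. By Tonelli's theorem,
\begin{align*}
E_K(f)\ge E_K(|f|)&=\int_\Omega\int_{A_b}\int_{\R^n\setminus A_a}1_{tK}(x-y)\d y\d x\d\nu\\
&=\int_\Omega\Big(t^n\omega_n\vol{A_b}-\int_{tK}g_{A_b,A_a}(z)\d z\Big)\d\nu\\
&\ge\int_\Omega\Big(t^n\omega_n\vol{A_b^\star}-\int_{t\B}g_{A_b^\star,A_a^\star}(z)\d z\Big)\d\nu=E(f^\star).
\end{align*}
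The second inequality is Theorem \ref{thm_riesz} with $k=1_{tK}$, and the last equation is the same computation for $f^\star$ and $\B$.

If $E_K(f)=E(f^\star)<\infty$, then the equation in \eqref{eq_levels} holds almost everywhere in $\Omega$. Given $0<a\le b$ and $t>0$, we can therefore find triples $(a_m,b_m,t_m)\to(a,b,t)$ for which it holds and for which $a_m>a$, $b_m>b$ and $t_m>t$. Then
\[
1_{A_{b_m}}(x)\,1_{A_{a_m}}(y)\,1_{t_mK}(x-y)\to1_{A_b}(x)\,1_{A_a}(y)\,1_{tK}(x-y)
\]
pointwise, with the integrable majorant $1_{A_b}(x)1_{A_a}(y)$, and likewise for $f^\star$ and $\B$. This proves \eqref{eq_levels} for $a\le b$. Both sides are symmetric in $a$ and $b$ because $K=-K$.
\end{proof}

\section{Ellipsoids and Fourth Moments}\label{sec_ell}

The next lemma takes the place of Burchard's theorem. Its proof is elementary because equality is available for all dilates of $K$ and for all pairs formed from two sets.

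\begin{lemma}\label{lem_ell}
Let $K$ be admissible with $\vol K=\omega_n$, and let $C_1,C_2\subset\R^n$ satisfy $0<\vol{C_1}<\vol{C_2}<\infty$. If
\begin{equation}\label{eq_hyp}
\int_{tK}g_{C_i,C_j}(z)\d z=\int_{t\B}g_{C_i^\star,C_j^\star}(z)\d z
\end{equation}
for all $t>0$ and $i,j\in\{1,2\}$, then there is $\phi\in\sln$ such that $\rho_{\phi K}$ is constant almost everywhere on $\sn$.
\end{lemma}

\begin{proof}
The hypotheses are preserved when the same element of $\sln$ is applied to $K$, $C_1$ and $C_2$. The matrix
\[
Q=\int_K zz^T\d z=\frac1{n+2}\int_\sn\xi\xi^T\rho_K(\xi)^{n+2}\d\xi
\]
is positive definite. After applying $\phi=(\det Q)^{1/(2n)}Q^{-1/2}$, we may assume that $Q$ is a multiple of the identity. We show that in this position, the usual isotropic one, $\rho_K$ is constant almost everywhere.

Consider the probability densities
\[
g_{ij}=\frac{g_{C_i,C_j}}{\vol{C_i}\vol{C_j}},\qquad
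g^\circ_{ij}=\frac{g_{C_i^\star,C_j^\star}}{\vol{C_i}\vol{C_j}}.
\]
The second one is radially symmetric, say $g_{ij}^\circ(z)=G_{ij}(|z|)$, where $G_{ij}$ is bounded and zero outside a bounded interval. First, we claim that
\begin{equation}\label{eq_gauge}
g_{ij}(z)=G_{ij}(\Vert z\Vert_K)\qquad\text{for almost every }z\in\R^n.
\end{equation}
Fix $i,j$, drop them from the notation, and put $\tilde g(z)=G(\Vert z\Vert_K)$. By \eqref{eq_hyp}, the distribution of $\Vert z\Vert_K$ under $g(z)\d z$ is the same as that of $|z|$ under $g^\circ(z)\d z$. Integrating $G$ against this distribution gives $\int g\tilde g=\Vert g^\circ\Vert_2^2$. Since $\vol K=\omega_n$, formula \eqref{eq_polar} gives $\Vert\tilde g\Vert_2=\Vert g^\circ\Vert_2$. By Theorem \ref{thm_riesz} with $k=g$ and the Cauchy--Schwarz inequality,
\[
\Vert g\Vert_2^2\le\int_{\R^n}g^\star(z)\,g^\circ(z)\d z\le\Vert g\Vert_2\Vert g^\circ\Vert_2,
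\]
where $\Vert g\Vert_2$ is finite because $g$ is bounded and integrable. Hence
\[
\Vert g-\tilde g\Vert_2^2=\Vert g\Vert_2^2-\Vert g^\circ\Vert_2^2\le0,
\]
which proves \eqref{eq_gauge}.

Next, we compute moments. Write $m_k(g)=\int_{\R^n}|z|^kg(z)\d z$. By \eqref{eq_gauge} and \eqref{eq_polar}, each $g_{ij}$ is even and has bounded support, its covariance matrix is a multiple of $Q$ and hence of the identity, and
\begin{equation}\label{eq_mu}
m_k(g_{ij})=\mu_k\,m_k(g_{ij}^\circ),\qquad\text{where }\ \mu_k=\frac1{n\omega_n}\int_\sn\rho_K(\xi)^{n+k}\d\xi.
\end{equation}
If $u$ and $v$ are any two of the densities $g_{ij}$, then integrating
\[
|z+w|^4=\big(|z|^2+|w|^2\big)^2+4\langle z,w\rangle^2+4\langle z,w\rangle\big(|z|^2+|w|^2\big)
\]
against $u(z)v(w)\d z\d w$ yields
\begin{equation}\label{eq_four}
m_4(u*v)=m_4(u)+m_4(v)+\Big(2+\frac4n\Big)m_2(u)\,m_2(v).
\end{equation}
Indeed, the last term of the expansion is odd in $z$, and $\langle z,w\rangle^2$ has integral $m_2(u)m_2(v)/n$ by the form of the covariance matrices.

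Now $g_{11}*g_{22}=g_{12}*g_{21}$, since both sides are the same multiple of the convolution of $1_{C_1}$, $1_{-C_1}$, $1_{C_2}$ and $1_{-C_2}$. Taking fourth moments and using \eqref{eq_four} and \eqref{eq_mu}, we obtain
\begin{equation}\label{eq_ab}
\alpha\,\mu_4=\beta\,\mu_2^2,
\end{equation}
where
\begin{align*}
\alpha&=m_4(g^\circ_{11})+m_4(g^\circ_{22})-m_4(g^\circ_{12})-m_4(g^\circ_{21}),\\
\beta&=\Big(2+\frac4n\Big)\big(m_2(g^\circ_{12})\,m_2(g^\circ_{21})-m_2(g^\circ_{11})\,m_2(g^\circ_{22})\big).
\end{align*}
The same computation applies to $\B,C_1^\star,C_2^\star$ in place of $K,C_1,C_2$. This does not change $\alpha$ and $\beta$ and replaces $\mu_2$ and $\mu_4$ by $1$, so $\alpha=\beta$. Let $\tau_i$ be the mean of $|x|^2$ over the centered ball $C_i^\star$. Then $\tau_1<\tau_2$ and $m_2(g_{ij}^\circ)=\tau_i+\tau_j$, whence
\[
\beta=\Big(2+\frac4n\Big)(\tau_1-\tau_2)^2>0.
\]
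Thus \eqref{eq_ab} reduces to $\mu_4=\mu_2^2$. Since $\mu_0=1$, it follows that
\[
\frac1{n\omega_n}\int_\sn\big(\rho_K(\xi)^2-\mu_2\big)^2\rho_K(\xi)^n\d\xi=\mu_4-\mu_2^2=0.
\]
As $\rho_K$ is positive almost everywhere, $\rho_K^2=\mu_2$ almost everywhere on $\sn$.
\end{proof}

\section{Affine Fractional $L^p$ Sobolev Inequalities: Proof of Theorem \ref{thm_main}}

We may assume that $f$ is non-zero. The second inequality in \eqref{eq_main} is Proposition~\ref{prop_body}\,(b). It is an equality for radially symmetric $f$, since \eqref{eq_def} is then constant on $\sn$.

Let $K$ be the dilate of $\PP f$ of volume $\omega_n$. By Lemma \ref{lem_PS} and Proposition~\ref{prop_body}\,(a), we have $E(f^\star)\le E_K(f)=\Ea(f)<\infty$. Applying \eqref{eq_sob} to $f^\star$, we get
\begin{equation}\label{eq_chain}
\Vert f\Vert_q^p=\Vert f^\star\Vert_q^p\le\sigma_{n,p,s}\,E(f^\star)\le\sigma_{n,p,s}\,E_K(f)=\sigma_{n,p,s}\,\Ea(f),
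\end{equation}
which is the first inequality.

An extremal function $h$ gives equality throughout \eqref{eq_main}. By Proposition \ref{prop_body}\,(c), the function $h\circ\phi$ then gives equality in the first inequality for every $\phi\in\gln$.

Conversely, suppose that $\Vert f\Vert_q^p=\sigma_{n,p,s}\Ea(f)$. Then \eqref{eq_chain} shows that $f^\star$ is extremal and that $E_K(f)=E(f^\star)$, so \eqref{eq_levels} holds.

We check that two of the sets $A_a=\{|f|>a\}$, $a>0$, have different positive measures. Otherwise, $f^\star$ is a multiple of $1_D$ for a centered ball $D$, and $1_D$ is extremal. For $0\le\varepsilon\le1$, let $h_\varepsilon=1_D+\varepsilon1_{2D\setminus D}$. Splitting $\R^n$ into $D$, $2D\setminus D$ and $\R^n\setminus2D$, we obtain
\[
E(h_\varepsilon)=c_1(1-\varepsilon)^p+c_2\,\varepsilon^p+c_3
\]
with positive constants $c_i$. They are finite because $E(h_0)=E(1_D)$ and $E(h_1)=2^{n-ps}E(1_D)$ are finite. Since $p>1$, we have $E(h_\varepsilon)<E(1_D)$ for small $\varepsilon>0$, while $\Vert h_\varepsilon\Vert_q\ge\Vert1_D\Vert_q$. This contradicts \eqref{eq_sob}.

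Hence Lemma \ref{lem_ell} applies to $K$ and two of the sets $A_a$. Let $\phi\in\sln$ be the map that it provides, and put $h=f\circ\phi^{-1}$. By Proposition \ref{prop_body}\,(c), the set $\PP h=\phi\,\PP f$ is a dilate of $\phi K$, so its radial function is constant almost everywhere on $\sn$. Parts (b) and (c) of Proposition \ref{prop_body} now give
\[
\sigma_{n,p,s}\,E(h)=\sigma_{n,p,s}\,\Ea(h)=\Vert h\Vert_q^p.
\]
Thus $h$ is extremal and $f=h\circ\phi$. If $f$ belongs to $W^{s,p}(\R^n)$, then so does $h$. \qed

\end{document}
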